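# The stretching exponent in dissipative granular avalanching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the stretched exponential avalanche law of the Head–Rodgers model, previously known only from simulations, for clusters of equal size and two threshold values. When the pile is fed at the wall, the probability of an avalanche of size at least $s$ lies between $e^{-C\sqrt s}$ and $Ce^{-c\sqrt s}$. This holds uniformly in the system size $L$, for every dissipation probability strictly between 0 and 1. When the pile is fed uniformly, we prove the same lower bound in a range containing the simulated dissipation probabilities. For complete dissipation we also prove a matching upper bound, up to a factor $L^{o(1)}$ in the exponent. Wherever both bounds apply, the stretching exponent is exactly $1/2$.

---

Slowly fed granular piles were proposed as the prototype of self-organised criticality [1], but their avalanches seldom follow a power law. Measurements on sand and beads are better described by a stretched exponential, $\exp\{-(x/x_0)^\gamma\}$ [2]. Experiments on rice found both forms: a power law for elongated grains, and a stretched exponential with $\gamma=0.43\pm0.03$ for rounder ones [3].

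The Oslo model [4], in which each toppling redraws a random local threshold, yields only the power law. Head and Rodgers [5] interpreted its blocks as clusters of grains, which may appear away from the wall and may dissolve as they move. Their simulations gave a stretched exponential with a parameter-dependent exponent, and they suggested dissipation as a possible cause. Gleiser *et al* [6] later fitted exponents between 0.28 and 0.41 in a model with long-range rolling. To our knowledge, neither the stretched form nor its exponent has been derived for either model.

There is a known route to $\gamma=1/2$. The area under an excursion of a random walk with negative drift has a tail of order $e^{-c\sqrt s}$ [7–9], and avalanches map onto random walks in certain directed models with uncorrelated steady states [10, 11]. These results do not settle the present case. Here relaxation can spread in both directions, and Dhar's exact description of the Oslo steady state [12] is lost once material is added away from the wall. One must show that the pile makes itself steep enough to supply large avalanches, yet too flat to carry long ones easily.

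In this paper we prove bounds of both kinds. An avalanche can excavate a triangle of side $\ell$, containing of order $\ell^2$ clusters, at a probability cost that is only exponential in $\ell$. Conversely, avalanches of length $\ell$ are shown to be exponentially rare, by mass balance for a pile fed at the wall and by a multiscale argument for uniform feeding with complete dissipation.

## 2. A model with clusters of equal size

The pile has integer heights $h_1,\dots,h_L$, with $h_{L+1}=0$, and slopes $z_x=h_x-h_{x+1}$. Each site carries an independently drawn threshold, equal to 1 (*low*) with probability $q$ and to 2 (*high*) otherwise. We assume $0<q<1$ and $0<p\le1$. The rules are as follows.

(i) *Driving:* One cluster is added, either at site 1 (*wall driving*) or at an independent, uniformly chosen site (*uniform driving*).

(ii) *Toppling:* A site whose slope exceeds its threshold loses its top cluster. This dissolves with probability $p$. Otherwise it slides one site to the right, leaving the pile if it came from site $L$.

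(iii) *Renewal:* A site that topples draws a new threshold.

(iv) *Avalanche:* Topplings continue until all sites are stable, and only then is the next cluster added.

This is the model of [5] with clusters of a single height, moved one at a time. For example, height 1.2 together with the thresholds used there, uniform on $[2,3]$, gives $q=0.4$. For uniform driving we use continuous time, with additions at rate 1 per site and instantaneous avalanches.

Let $S$ be the number of topplings in an avalanche and $E$ the potential energy $\sum_x h_x(h_x+1)/2$ lost in it. The symbol $X$ stands for either $S$ or $E/L$, the scaling variable of [3, 5]. Probabilities $P$ and averages $\langle\cdot\rangle$ refer to a stationary pile. Positive constants $c,C$ depend only on $p$ and $q$, and may change from line to line.

**Theorem 1.** *For wall driving with $0<p<1$,*
$$e^{-C\sqrt s}\le P(X\ge s)\le Ce^{-c\sqrt s},\qquad 1\le s\le cL^2 .$$

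**Theorem 2.** *For uniform driving, suppose that $q<1-p$, or that $p=1$ and $q<1/2$. Then*
$$P(X\ge s)\ge e^{-C\sqrt s},\qquad 1\le s\le cL^2 .$$

**Theorem 3.** *For uniform driving with $p=1$, and all $L\ge2$ and $s\ge1$,*
$$P(X\ge s)\le 2\exp\left\{-\sqrt s\;e^{-C\sqrt{\ln L}}\right\}.$$

In particular, for $p=1$ and $q<1/2$, we have $P(X\ge s)=\exp\{-s^{1/2+o(1)}\}$ as $L\to\infty$ with $s=L^a$, for every $0<a<2$.

The proofs use four elementary properties.

*(a) The order of topplings is free.* Draw in advance, for each site, its sequence of thresholds and of decisions to dissolve or slide. A toppling never lowers the slope at another site, so the outcome of an avalanche does not depend on the order of its topplings [12].

As in [12], a threshold can therefore stay *hidden* until it is needed. A site of slope at least 3 makes a *forced* toppling without its threshold being examined. A hidden site of slope 2 is *tested*. With probability $q$ it topples at once, and otherwise it is marked high until its next toppling. Every site topples sooner or later, so in a stationary pile each site is either hidden or marked high.

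*(b) Mass balances.* On average each site emits as many clusters as it receives. With wall driving, site $x$ therefore topples $(1-p)^{x-1}$ times per addition. With uniform driving, every site topples at a rate of at most $1/p$.

*(c) Heights are comparable to the distance from the edge.* Define the *level* $e_x=h_x-(L+1-x)$, so that $z_x=1+e_x-e_{x+1}$. A toppling at $x$ cannot take $e_x$ below the level that $x+1$ had just before it. Induction from the right gives $e_x\ge0$ in the stationary state, while stability gives $h_x\le2(L+1-x)$.

Each toppling thus releases an energy between 0 and $2L+1$, and $E/L\le3S$. Conversely, if $k$ clusters dissolve at a distance at least $cL$ from the open edge, then $X\ge ck$.

*(d) If $R$ sites topple, at most $(R+1)^2$ clusters are lost.* Compare the stable piles before the addition and after the avalanche. A toppled site has initial slope at most 2 and final slope at least 0, so its loss of height exceeds that of its right neighbour by at most 2. Other sites lose no height. The total loss, including the added cluster, is at most $1+2(1+\dots+R)$.

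## 3. Avalanches fed from the wall

Both lower bounds rest on the following construction. Put
$$a=qp\prod_{k\ge1}\left[1-(1-p)^k\right]>0 .$$

**Lemma 1.** *Suppose that, during an avalanche, every site of the window $y-\ell\le x<y$ has $z_x\le2$ and $e_x>e_y$, and that those with $e_x=e_y+1$ are hidden. With conditional probability at least $a^\ell$, moves within the window bring all its sites down to level $e_y$, without any cluster reaching $y$.*

*Proof.* The site $w=y-1$ has slope 2 and is hidden. Test it. With probability $qp$ it topples and its cluster dissolves, which brings it to level $e_y$.

Consider the maximal run $w-1,w-2,\dots$ of sites in the window that had slope 2. These acquire slope 3 in turn, and we topple each once. We follow each released cluster to its end before releasing the next. The cluster from $w-k$ raises the slope to 3 on every site it reaches before $w$, so it has $k$ opportunities to dissolve. With probability at least $\prod_k[1-(1-p)^k]$, none of these clusters reaches $w$.

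Each site of the run has then lost one cluster. It is hidden, has slope 2, and is still above level $e_y$. The next site in the window has slope at most 2. The hypotheses now hold with $w$ in place of $y$ and $\ell-1$ in place of $\ell$, and induction completes the proof. ∎

*Proof of Theorem 1.* The toppled sites form an interval $[1,R]$, and (b) gives $P(R\ge x)\le(1-p)^{x-1}$. Each toppling dissolves its cluster independently with probability $p$. The probability that $S\ge s$ but fewer than $ps/2$ clusters dissolve is therefore at most $e^{-ps/8}$. By (d),
$$P(S\ge s)\le(1-p)^{\sqrt{ps/2}-2}+e^{-ps/8}.$$
Together with (c), this is the upper bound.

For the lower bound we first adapt Dhar's description of the steady state [12]. Additions at site 1 lower no slope. We may therefore add many clusters to a stationary pile, postpone all tests until the last has been added, and still finish with a stationary pile.

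Without tests, each cluster slides until it is lost or reaches a site of slope at most 1, where it stays. Eventually all slopes equal 2, and later some cluster topples at every site. Letting the number of clusters tend to infinity shows that the steady state is obtained by relaxing the pile in which every site has slope 2 and is hidden.

Fix $2\le\ell\le L/2$. Perform this relaxation using only forced topplings in $[1,\ell]$, and make moves outside that window only when no forced toppling is available in it. Let $m$ be the lowest value taken so far by $h_{\ell+1}$, and put
$$\varepsilon_x=h_x-m-2(\ell+1-x),\qquad 1\le x\le\ell+1 .$$

All $\varepsilon_x$ remain in $\{0,1\}$. Indeed, a forced toppling at $x$ requires $\varepsilon_x>\varepsilon_{x+1}$, and it either deletes this unit or moves it to $x+1$. When $\ell+1$ topples, the sequence $\varepsilon_x$ is nondecreasing. Then either $\varepsilon_{\ell+1}$ falls from 1 to 0, or the zero sequence becomes $(1,\dots,1,0)$.

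Once the outside is stable and no forced toppling remains, the window is still hidden. Its slopes all equal 2, except possibly for a single 1. A low test followed by dissolution, at the site immediately to its right, moves this defect one step to the right. Move it to $\ell$ in this way, and require all remaining tests to be high. This gives
$$P(z_1=\dots=z_{\ell-1}=2)\ge[qp(1-q)]^\ell .$$

With probability $(1-p)^{\ell-2}p$, the next cluster then topples at $1,\dots,\ell-1$ and dissolves at the last of these sites, leaving them all hidden. Lemma 1 with $y=\ell$ removes another $\ell(\ell-1)/2$ clusters with probability at least $a^\ell$. By (c), $P(X\ge c\ell^2)\ge e^{-C\ell}$. ∎

## 4. Large avalanches under uniform driving

With uniform driving we have no description of the steady state. It is enough, however, to know that its mean slope exceeds 1.

**Lemma 2.** *Under the hypotheses of Theorem 2, there is a $\delta>0$ such that $\langle e_1\rangle\ge2\delta L$ for all large $L$.*

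*Proof.* Fix an order of moves and a number $0<\omega<1$. Give a toppling at $x$ the weight $\omega^{e_x}$, where $e_x$ is the level just after it. Let $r_x$ be the mean total weight of the topplings at $x$ per unit time.

In the steady state, the steps $j\to j+1$ and $j+1\to j$ of $e_x$ occur at equal rates. Additions alone produce the former at rate $P(e_x=j)$. Hence
$$\langle\omega^{e_x}\rangle\le r_x .$$

Call a maximal sequence of moves during which $e_{x+1}$ stays constant a *spell*, and give a spell at level $j$ the weight $\omega^j$. Spells begin with a downward or an upward step. By the same balance, their mean total weight per unit time is $(1+\omega)r_{x+1}$.

During a spell at level $j$, a toppling at $x$ ends at level $j$ if it follows a low test, and at a higher level otherwise. We claim that the expected weight of these topplings, given the past, is at most
$$\omega^j\kappa\left(q+\frac{\omega}{1-\omega}\right),\qquad 
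\kappa=\begin{cases}1/(1-p),&p<1,\\ 2,&p=1.\end{cases}$$

For $p<1$, a cluster sliding from $x$ ends the spell. A $k$th toppling therefore requires $k-1$ previous dissolutions, which have probability at most $p^{k-1}$. Its threshold is low with conditional probability at most $q$. The expected weight is at most $\omega^j(q+\omega)\sum_k p^{k-1}$.

For $p=1$, the spell ends no later than the next addition at $x+1$. Additions at $x$ therefore divide it into at most two stretches on average. In each stretch $e_x$ only falls, so its topplings end at distinct levels, and there is at most one test. This proves the claim.

By hypothesis $\kappa q<1$, so for small $\omega$ we obtain $r_x\le\mu r_{x+1}$ with $\mu<1$. Also $r_L\le1/p$, by (b) and (c). Jensen's inequality gives $\omega^{\langle e_1\rangle}\le\mu^{L-1}/p$, as required. ∎

*Proof of Theorem 2.* Call $y$ *good* if
$$e_x\ge e_y+\delta(y-x)\qquad\text{for all }x<y .$$
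The sequence $e_x+\delta x$, for $1\le x\le L+1$, falls by at most 1 per step. Its running minimum falls only at good sites, and by at least $e_1-\delta L$ in total. The mean number of good sites is therefore at least $\delta L$. At least $\delta L/3$ remain after we discard sites within $\delta L/4$ of either end.

Put $J=\lfloor1/\delta\rfloor$ and take $2J\le\ell\le\delta L/8$. For a remaining good site $y$, let $W=\{y-\ell,\dots,y-1\}$. List the sites of $W$ that have level $e_y+1$ and are marked high as
$$y-1=w_1>w_2>\dots>w_j .$$
They all lie within distance $J$ of $y$.

Suppose that clusters are added at $w_1,\dots,w_j$, in this order, with no other disturbance of $W$. The addition at $w_i$ gives that site slope 3. With probability $p$ the added cluster topples and dissolves, leaving $w_i$ hidden. We then apply Lemma 1 to the sites from $w_i$ leftwards, stopping just short of $w_{i+1}$, or at the end of $W$ when $i=j$.

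All these steps succeed with probability at least $p^Ja^\ell$. Each of the first $j-1$ avalanches then stops at the next marked site and has no effect outside $W$. The last one dissolves at least
$$\sum_{k=J+1}^{\ell}\delta k\ge\delta\ell^2/4$$
clusters, so it has $X\ge c\ell^2$.

It remains to exclude disturbances. Put $t=\delta p/[24(\ell+2)]$, and consider the auxiliary evolution of the rest of the pile with the heights in $W$ held fixed. Let $Q_y$ be the event that $y$ is good at time 0 and that, up to time $t$, this evolution has no addition at $y$ and no toppling at $y$ or $y-\ell-1$.

The real and auxiliary evolutions agree until the first addition or toppling in $[y-\ell-1,y]$. By (b), summing over the retained sites,
$$\sum_yP(Q_y)\ge\frac{\delta L}{3}-L(\ell+2)\frac{2}{p}\,t=\frac{\delta L}{4}.$$

Given the initial state, $Q_y$ is independent of the additions and unrevealed variables in $W$. The additions in $W$ up to time $t$ are exactly the prescribed ones with probability $e^{-\ell t}t^j/j!\ge c\ell^{-J}$. If $Q_y$ holds and the prescribed steps succeed, the outside follows its auxiliary evolution until the last avalanche begins.

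Any one avalanche is counted for at most $J$ values of $y$, and the mean number of additions up to time $t$ is $Lt$. Therefore
$$P(X\ge c\ell^2)\ge\frac{(\delta L/4)\,c\ell^{-J}p^Ja^\ell}{JLt}\ge e^{-C\ell}.\qquad∎$$

## 5. The upper bound for complete dissipation

We now take $p=1$ and uniform driving, and recast the pile as an optimisation over paths. We borrow martingale concentration [13] and path crossing [14] from first-passage percolation. Dembin, Elboim and Peled [15] have used related ideas to control optimal paths without assuming curvature of the limit shape. An extra feature here is that the weights met by a path depend on the value it carries.

### 5.1. Paths

Define the *depth* $d_x=2(L+1-x)-h_x$. In the stationary state $0\le d_{x+1}\le d_x\le L+1-x$.

Let $A_x(t)$ count the additions at $x$. The quantity $d_x+A_x$ increases by one at each toppling and is otherwise constant, so its values label the successive thresholds at $x$. Put $B_{x,k}=1$ if threshold $k$ is low, and $B_{x,k}=0$ otherwise.

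Site $x$ is unstable precisely when $d_x<d_{x+1}+B_{x,d_x+A_x}$. The function $\varphi_x(k)=k+B_{x,k}$ is nondecreasing, and relaxation replaces $d_x+A_x$ by $\varphi_x(d_{x+1}+A_x)$ whenever the latter is larger. Start the pile in the distant past. The initial state drops out, because depths are bounded while the number of additions diverges, and we obtain
$$d_x(t)=\max_{s\le t}\varphi_x\big(d_{x+1}(s)+A_x(s)\big)-A_x(t).\tag{1}$$
We call the independent random data $(A_x,B_{x,\cdot})$ *column $x$*. By (1), $d_x$ depends only on the columns numbered $x$ or higher.

A *path* from $y$ to $x<y$ enters the columns $y-1,\dots,x$ at nondecreasing times, carrying an integer depth. On entering column $j$ at time $s$, a depth $D$ becomes $D+B_{j,D+A_j(s)}$. It then falls by one at each addition in that column until the path leaves.

Along a fixed route, the final depth is nondecreasing in the initial depth. By (1), $d_x(t)$ is the largest depth brought to $(x,t)$ by a path that leaves column $y$ with the current value of $d_y$. A path that first waits in column $y$, paying for the additions there, can do no better.

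Let $V(\tau)$ be the largest gain in depth among paths that cross a block of $n$ columns within a given time interval of length $\tau$, from a given initial depth. Its law does not depend on that depth. Thus $V(\tau)$ is independent of the columns to the right of the block, even if they determine the initial depth. Put
$$v(\tau)=\langle V(\tau)\rangle-qn,\qquad\theta=n^{-1/2}.$$
The function $v$ is nondecreasing, and $v(0)=0$ since $V(0)$ is binomial.

### 5.2. One block

**Lemma 3.** *There are constants $c_1>0$ and $C_1\ge1$ such that, for large $n$,*
$$v(\tau)\le\theta^{-1}\ln\big\langle e^{\theta(V(\tau)-qn)}\big\rangle\le C_1n^{2/3}\tau^{1/3}\qquad(\tau\ge n^{-1/2}),\tag{2}$$
$$v(\tau)\ge c_1n^{2/3}\tau^{1/3}\qquad(n^{-1/2}\le\tau\le1),\tag{3}$$
$$\big\langle e^{\pm\theta(V(\tau)-\langle V(\tau)\rangle)}\big\rangle\le C\qquad(\tau\le1).\tag{4}$$

*Proof.* For $\tau>n$, (2) follows from $V\le n$. Otherwise put $k=\lceil(n/\tau)^{2/3}\rceil\le n$. Divide the block into $g=\lceil n/k\rceil$ groups of at most $k$ columns, and time into $h=\lceil\tau\sqrt k\rceil$ cells of length $k^{-1/2}$.

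Record the cell in which a path enters each group. There are at most $2^{g+h}$ such itineraries. Each confines every group to a time window, and these windows contain at most $g+h$ cells in total.

If column $j$ has window $[\alpha,\beta]$, a path entering it with depth at most $D$ leaves with depth at most $\varphi_j(D+A_j(\beta))-A_j(\alpha)$. This is $D$, plus the number of additions in the window, plus a fresh Bernoulli variable. For a fixed itinerary, the gain is therefore bounded by a Binomial$(n,q)$ variable plus an independent Poisson variable of mean at most $\sqrt k(g+h)$. Summing over itineraries,
$$\big\langle e^{(V-qn)/\sqrt k}\big\rangle\le e^{C(g+h)}.$$
Since $\theta\le k^{-1/2}$ and $\sqrt k(g+h)\le Cn^{2/3}\tau^{1/3}$, Jensen's inequality gives (2).

For (3), keep the same $k$ and put $u=k^{-1/2}$. Cross one group instantaneously at time 0, and again at time $u$, from the same initial depth. Each crossing has mean gain $qk$. Let $\Delta_j$ be the second depth minus the first after $j$ columns.

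If the next column receives $m$ additions in $(0,u]$, the two paths read the same $B$ when $\Delta_j+m=0$, and independent ones otherwise. Thus $\Delta_j$ is a martingale with symmetric steps in $\{0,\pm1\}$. It moves with probability at least $cu$ from zero, and at least $c$ from any other value. Consequently
$$\langle|\Delta_k|\rangle\ge cu\sum_{j<k}P(\Delta_j=0),\qquad
\langle\Delta_k^2\rangle\ge c\sum_{j<k}P(\Delta_j\ne0),\qquad
\langle\Delta_k^4\rangle\le Ck^2 .$$
One of the two sums is at least $k/2$. In either case $\langle|\Delta_k|\rangle\ge c\sqrt k$, using Hölder's inequality in the second.

The better of the two crossings has mean gain $qk+\langle|\Delta_k|\rangle/2$. Waiting for it in the preceding column, and after it in the last column, costs at most $2u$ on average. Cross $\lfloor n/k\rfloor$ groups in this way in consecutive time intervals, and any remaining columns instantaneously. This takes time at most $nk^{-3/2}\le\tau$ and gives $v(\tau)\ge cn/\sqrt k$, which proves (3).

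For (4), reveal the columns in the order crossed. Let $f_j(t)$ be the best depth in the $j$th column at time $t$, with $f_0$ constant. Let $m_j$ be the number of additions in that column during the interval, with $m_0=0$. For $s\le t$ we have $f_{j-1}(s)\le f_{j-1}(t)+m_{j-1}$, so
$$f_{j-1}\le f_j\le f_{j-1}+1+m_{j-1}.$$
The conditional mean of $V$ is a nondecreasing functional of $f_j$, and it increases by one when $f_j$ does. Its $j$th martingale increment is therefore bounded in absolute value by $1+m_{j-1}$. It follows that
$$\Big\langle e^{\pm2\theta(V-\langle V\rangle)}\Big/\prod_{j=1}^n\cosh\big[2\theta(1+m_{j-1})\big]\Big\rangle\le1 .$$
For $j\ge1$ the $m_j$ are independent Poisson variables of mean at most 1, so the product has mean at most $(1+C\theta^2)^n\le C$. The Cauchy–Schwarz inequality gives (4). ∎

### 5.3. Many blocks

For $2C_1n^{2/3}\le K\le n$, let $\tau_K$ maximise $v(\tau)-K\tau$ over $\tau\in\{0,1/n,\dots,1\}$. The maximum $\Lambda$ is nonnegative, so (2) implies
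$$\tau_K\le(C_1n^{2/3}/K)^{3/2},\qquad v(\tau_K)\le C_1n^{2/3}(C_1n^{2/3}/K)^{1/2}.\tag{5}$$

**Lemma 4.** *Let $y-x=Nn$, let $M\ge N$, and put $\eta=C_2M\sqrt n\ln n$ with $C_2$ a large constant. Let $D$ be an integer, which may depend on the columns numbered $y$ or higher. Each of the following holds with probability at least $1-e^{-M}$.*

*(A) For a given $\tau\le1$, some path that is in column $y$ with depth $D$ at time 0 reaches $(x,N\tau)$ with depth at least $D+N[qn+v(\tau)]-\eta$.*

*(B) Every path that leaves column $y$ with depth $D$ at a nonnegative time has, at any point $(x,t)$, depth at most $D+N[qn+v(\tau_K)]+K(t-N\tau_K)+\eta$.*

*Proof.* For (A), cross the $N$ blocks in consecutive intervals of length $\tau$. Before each block, deduct all additions in the preceding column during the current interval and the previous one, if any. At the end, deduct those in column $x$ during the last interval. The gains of the blocks are then independent copies of $V(\tau)$, and the total deduction is Poisson with mean at most $2N$. By (4) and Markov's inequality, the failure probability is at most $C^Ne^{-\theta\eta/2}+e^{CN-\eta/2}\le e^{-M}$.

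For (B), divide time into cells of length $1/n$. A path determines integers $k_1,\dots,k_N\ge0$ with $\sum_ik_i/n\le t$, such that block $i$ is crossed within the cells numbered $k_1+\dots+k_{i-1}$ to $k_1+\dots+k_i$. For fixed $(k_i)$, monotonicity bounds the gain by a sum of independent copies of $V((k_i+1)/n)$.

Consider
$$Z=\sum_{k\ge0}\Big\langle\exp\big\{\theta\big[V((k+1)/n)-qn-Kk/n\big]\big\}\Big\rangle .$$
By (4), each of the first $n$ terms is at most $Ce^{\theta\Lambda}$. By (2), each later term is at most $Ce^{-\theta Kk/(2n)}$, and $\theta K\ge1$. Hence $Z\le Cne^{\theta\Lambda}$. Summing over all $(k_i)$, the probability that some path gains more than $N(qn+\Lambda)+Kt+\eta$ is at most $(Cn)^Ne^{-\theta\eta}\le e^{-M}$. ∎

### 5.4. From the system size down to small scales

We next show that no site is eroded rapidly. This is trivial on the scale of the whole system, and we pass it down through a decreasing sequence of scales. Take $L$ large and put
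$$n=\big\lceil e^{C_5\sqrt{\ln L}}\big\rceil,\qquad b=\lfloor n^{1/10}\rfloor,\qquad I=\lceil\ln L/\ln b\rceil .$$
For an arbitrary integer $N_I\ge n$ and $0\le i\le I$, define
$$N_i=N_Ib^{I-i},\qquad\tau_i=C_4^{-i},\qquad T_i=N_i\tau_i,\qquad G_i=c_1N_in^{2/3}\tau_i^{1/3}.$$
The constants $C_3$ (used below), $C_4$ and $C_5$ are chosen large, in that order. The choice of $C_5$ ensures that $\tau_I\ge n^{-1/10}$, so that $G_i\ge c_1N_in^{19/30}$.

Let $P_i$ be the maximum over $x$ of the probability that
$$d_x(t)-d_x(0)>G_i/2\quad\text{for some }t\in[0,2T_i].$$
Since $G_0/2\ge L$, we have $P_0=0$.

**Lemma 5.** *For $i<I$, we have $P_{i+1}\le P_i+CLe^{-N_I}$.*

*Proof.* Write $N,\tau,T,G$ for the quantities at stage $i$, and use Lemma 4 with $M=N_i$. Suppose first that $y=x+Nn\le L+1$. Stationarity, (3) and (A) show that, except with probability $P_i+e^{-M}$,
$$d_y(s)\le d_y(-T)+G/2\qquad(-T\le s\le T),\tag{6}$$
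$$d_x(0)\ge d_y(-T)+Nqn+G-\eta.\tag{7}$$

Put $K=C_3n^{2/3}\tau^{-2/3}$, which lies in the permitted range. By (5), for large $C_3$ we have $\tau_K\le\tau$ and $Nv(\tau_K)\le G/2$. Let $D$ be the least integer such that
$$D+N[qn+v(\tau_K)]-\eta>d_x(0).$$
By (6) and (7), $D\ge d_y(s)$ throughout $[-T,T]$.

Call a path a *reference path* if it leaves $y$ with depth $D$ at time $-N\tau_K$ or later. Let $F(t)$ be the best depth that such paths bring to $(x,t)$. There are at most $L+1$ possible values of $D$. Apply (A), with $\tau_K$, and (B) to each of them. Except with probability $2(L+1)e^{-M}$, this gives
$$F(0)>d_x(0),\qquad F(t)\le d_x(0)+2\eta+1+Kt\quad(t\ge0).\tag{8}$$

We claim that $d_x(t)\le F(t)$ for $0\le t\le T$. Take an optimal path for $d_x(t)$. If it leaves $y$ at time $-N\tau_K$ or later, its initial depth is at most $D$ and the claim follows.

Otherwise it starts before, and finishes no earlier than, an optimal reference path for $F(0)$. The two must then be in the same column at the same time. At that point the reference path is deeper, since otherwise switching onto its route would give $d_x(0)\ge F(0)$, contrary to (8). Following the reference path to the meeting point, and the other route thereafter, proves the claim.

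For $t\le2T_{i+1}\le T$, we have
$$Kt\le2C_3C_4^{-2/3}G_{i+1}/c_1\le G_{i+1}/4$$
if $C_4$ is large. Also
$$2\eta+1\le CN_{i+1}n^{3/5}\ln n\le G_{i+1}/4,$$
because $3/5<19/30$. Thus (8) gives the required bound on $d_x(t)-d_x(0)$.

If $x+N_in>L+1$, take instead $N=\lfloor(L+1-x)/n\rfloor$, define $T$ and $G$ using this $N$, and keep the same $M$. Now $0\le d_y<n$ at all times. When $N\ge\sqrt n$, we have $G/2\ge n$, so (6) holds for all $s$ and the argument applies for all $t\ge0$. When $N<\sqrt n$, we have directly $d_x\le n^{3/2}+n\le G_{i+1}/2$. ∎

### 5.5. The length of an avalanche

*Proof of Theorem 3.* Add a cluster at a site $y$ of the stationary pile at time 0. The toppled sites form an interval of some length $R$ that ends at $y$. Use the quantities of stage $I$, with $M=N=N_I$, and put $m=Nn$ and $x=y-m$. We may assume $x\ge1$, since otherwise $R\le m$.

Let primes denote depths after the avalanche. If $R>m$, every site $j$ with $x\le j<y$ topples, so
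$$d'_j=d'_{j+1}+B_{j,\,d'_{j+1}+A_j(0)}.$$
Also $d'_y\le d_y(0)+1$ and $d'_x\ge d_x(0)$. Let $Y$ be the gain of the instantaneous path from $y$ to $x$ at time 0, started with depth $d_y(0)+1$. It is Binomial$(m,q)$, and monotonicity gives
$$d_x(0)\le d_y(0)+1+Y .$$

If (6) and (7) hold, this forces $Y-qm\ge G/2-\eta-1\ge G/4$. By Hoeffding's inequality, that event has probability at most $e^{-G^2/(8m)}\le e^{-N}$. Lemma 5 now gives, for every integer $N\ge n$,
$$P(R>Nn)\le P_I+2e^{-N}\le CLIe^{-N}\le e^{-N/2}.$$

For $p=1$ every toppling loses a cluster, so (c) and (d) give $X\le3(R+1)^2$. It follows that $P(X\ge s)\le e^{-\sqrt s/(4n)}$ when $\sqrt s\ge n^3$. Hence $P(X\ge s)\le2e^{-\sqrt s/(2n^3)}$ for all $s\ge1$, which is the stated bound. Bounded values of $L$ are covered by increasing $C$. ∎

## 6. Comparison with simulations and experiments

Head and Rodgers observed stretched exponentials under uniform driving with $0.1<p<0.6$. For $q=0.4$, Theorem 2 covers this whole interval, although their runs used clusters of varying height. It shows that no bound $Ce^{-cs^\gamma}$ with $\gamma>1/2$, and in particular no exponential bound, can hold uniformly in $L$.

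Theorem 1 confirms their suggestion about dissipation. It also shows that deposition over the whole surface is unnecessary: with feeding at the wall, as in the rice experiments, arbitrarily weak dissipation already gives $\gamma=1/2$. Disorder in the thresholds is essential. If all thresholds equal 2, only the added cluster ever moves, and $P(S>s)\le(1-p)^s$ for integer $s$.

The values $\gamma\approx0.43$ in [3, 5] were fitted over finite ranges, whereas our bounds describe the tail. A prefactor could account for the difference. If $f(x)=Ax^{-\alpha}e^{-\kappa\sqrt x}$ with $\alpha>0$, the plot of $\ln(-\ln f)$ against $\ln x$ used in [5] has local slope
$$\frac{\kappa\sqrt x/2+\alpha}{\kappa\sqrt x+\alpha\ln x-\ln A},$$
which approaches $1/2$ slowly from below. We have not determined the prefactor, so this is only a possible explanation of the fitted values.

## 7. Summary

We have proved that the Head–Rodgers pile with equal clusters has stretched exponential avalanches with exponent $1/2$ in two regimes. The first is wall driving with any $0<p<1$, where the bounds are uniform in $L$. The second is uniform driving with $p=1$ and $q<1/2$, where they identify the exponent at all sizes $L^a$ with $0<a<2$. In both, the tail is set by avalanches whose size is quadratic in their length.

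For uniform driving with $p<1$ we have proved only the lower bound, and only for $q<1-p$. Sliding clusters feed back on the sites to their right, and equation (1) then fails. We have not treated clusters of unequal height or the conservative power law regime. We expect the exponent $1/2$ to hold throughout the range of Theorem 2. This could be tested by checking whether $-\ln P(X\ge s)$ becomes linear in $\sqrt s$, with only its slope depending on the dissipation.
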